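# Extensions of topological Lie algebras and the Jacobiator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Neeb's classification of the extensions of a topological Lie algebra $\mathfrak g$ by a topological Lie algebra $\mathfrak n$. It covers the obstruction in $H^3(\mathfrak g,\mathfrak z(\mathfrak n))$, the simply transitive action of $H^2(\mathfrak g,\mathfrak z(\mathfrak n))$, the relation with crossed modules, and the reduction to abelian extensions. We work with extensions that need not satisfy the Jacobi identity but become Lie algebras modulo the center of $\mathfrak n$. Their Jacobiators are coboundaries on this quotient, and the properties of the obstruction then follow from $d^2=0$. The ground field may have any characteristic.

## Introduction

An exact sequence of Lie algebras
$$0\to\mathfrak n\to E\to\mathfrak g\to0$$
determines an action $S$ of $\mathfrak g$ on $\mathfrak n$ up to inner derivations. The extension problem asks which such *kernels* $[S]$ occur, and for how many extensions. The answer is that $[S]$ occurs exactly when a class in $H^3(\mathfrak g,\mathfrak z(\mathfrak n))$ vanishes, and that its extensions then form an affine space under $H^2(\mathfrak g,\mathfrak z(\mathfrak n))$. The abelian case is due to Chevalley and Eilenberg [CE48], and the general case to Mori [Mo53] and Hochschild [Ho54].

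Neeb [Ne04] proved this for topological Lie algebras in characteristic zero. He also identified the obstruction with the characteristic class of a crossed module, and described the extensions by abelian extensions of an auxiliary Lie algebra $\mathfrak g^S$. These are Theorems II.7, III.5 and IV.4 of [Ne04]. We prove all three, as Theorems II.5, III.3 and IV.1.

The usual proof writes the obstruction as $d_S\omega$, for a $2$-cochain $\omega$ with values in $\mathfrak n$. Three calculations then show that this expression is central, closed, and unchanged by a change of section. In [AMR00] and [Ne04] they are organized by covariant differentials, the graded bracket of cochains and the Bianchi identity. Further calculations are needed for crossed modules (cf. [Wa06, §1]). Other treatments use free objects and enveloping algebras [ABR17] or Maurer–Cartan elements [Fr13]. A recent account of several approaches, for Lie algebras with a derivation, is [JX26].

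Our proof needs neither the three calculations nor these tools. Every kernel comes from an algebra $E$ in which the Jacobi identity holds as soon as one argument lies in $\mathfrak n$. Then $L=E/\mathfrak z(\mathfrak n)$ is a Lie algebra, so $E=\mathfrak z(\mathfrak n)\oplus_fL$ for some $2$-cochain $f$, and the Jacobiator of $E$ is $df$. This makes it central and closed at once. It is independent of sections because its definition involves none. The cochain $f$ may be discontinuous, which is harmless: the Jacobiator is continuous anyway, and being central and closed are algebraic properties.

Section I contains the one lemma on abelian cochains that we need, and Section II the classification. In Sections III and IV the formula for the Jacobiator gives the results on crossed modules and on $\mathfrak g^S$.

The ingredients have precedents. Realizing a $3$-cocycle by the associator of a non-associative extension goes back to Eilenberg and Mac Lane [EM47], and Mac Lane [ML48] used a non-associative argument to shorten a proof about crossed products. An early interpretation of $H^3$ of a Lie algebra by extensions is [Go53]. The components of the Jacobiator of an extension are listed in [Fr13]. The algebra $L$ comes from Mori's reduction theorem [Mo53]. The description of the characteristic class by $df$ in Section III is Neeb's, and is related to the relative cohomology of Kassel and Loday [KL82]. Our contribution is to pass to $L$ at the outset, before any extension is known to exist, and to derive the whole theory from that step.

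## I. Cochains and twisted brackets

In this section we fix notation and determine how the Jacobiator changes when a cochain is added to the bracket.

The ground field is a topological field of any characteristic, and topological vector spaces are Hausdorff. An exact sequence $0\to N\to E\xrightarrow{q}Q\to0$ of such spaces is *split* if $N$ carries the subspace topology and the continuous map $q$ has a continuous linear section $\sigma$. Equivalently, $(n,x)\mapsto n+\sigma x$ is a topological isomorphism $N\times Q\to E$. Sections are always linear and continuous. The algebraic theory is the case where the field and all spaces are discrete.

For a topological Lie algebra $L$ and a topological vector space $V$, let $C^k(L,V)$ be the space of continuous alternating $k$-linear maps $L^k\to V$. If $V$ is an $L$-module with jointly continuous action, these spaces form the Chevalley–Eilenberg complex, with cocycles $Z^k$, coboundaries $B^k$ and cohomology $H^k$. In degrees $1$ and $2$ the differential is
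$$
\begin{aligned}
d\gamma(x,y)&=x.\gamma(y)-y.\gamma(x)-\gamma([x,y]),\\
dc(x,y,w)&=\sum_{\rm cyc}\big(x.c(y,w)+c(x,[y,w])\big).
\end{aligned}\tag{1.1}
$$
We use only that $d^2=0$ and that $d$ commutes with pullback along homomorphisms ([CE48], [We94, §7.7]). For any linear map $S\colon L\to\operatorname{End}V$, we write $d_S$ for the expressions (1.1) with $x.v=S(x)v$.

**Definition I.1.** An *algebra* is a topological vector space $E$ with a continuous alternating bilinear bracket. A *homomorphism* is a continuous linear map preserving brackets. The *Jacobiator* of $E$ is the alternating trilinear map
$$J_E(a,b,e)=\sum_{\rm cyc}[a,[b,e]].$$

Let $p\colon E\to L$ be a surjective homomorphism onto a Lie algebra. Let $\mathfrak z\subseteq\ker p$ be a subspace that is a topological $L$-module with $[a,z]=p(a).z$ for $a\in E$, $z\in\mathfrak z$. For $c\in C^2(L,\mathfrak z)$, the *twist* $E_c$ is the space $E$ with the bracket
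$$[a,b]_c=[a,b]+c(pa,pb).$$
The twist of the semidirect product Lie algebra $\mathfrak z\rtimes L$ by $f\in C^2(L,\mathfrak z)$ is denoted $\mathfrak z\oplus_fL$. Its bracket is
$$[(z,u),(z',v)]=(u.z'-v.z+f(u,v),[u,v]).$$

**Lemma I.2.** *In this situation the following hold.*

1. *$J_{E_c}=J_E+p^*dc$.*
2. *For $\gamma\in C^1(L,\mathfrak z)$, the map $\mathrm{id}+\gamma\circ p$ is a homomorphism $E_c\to E_{c'}$ if and only if $c-c'=d\gamma$.*
3. *If $\mathfrak z=\ker p$ and $\tau$ is a section of $p$, then $\tau$ identifies $E$ with $\mathfrak z\oplus_fL$, where $f(u,v)=[\tau u,\tau v]-\tau[u,v]$, and $J_E=p^*df$.*

**Proof.** Let $x,y,w$ be the images in $L$ of $a,b,e\in E$. For (1), take the cyclic sum of
$$[a,[b,e]_c]_c=[a,[b,e]]+x.c(y,w)+c(x,[y,w]).$$
For (2), put $\varphi=\mathrm{id}+\gamma\circ p$ and note that $[\mathfrak z,\mathfrak z]=0$. Now compare
$$
\begin{aligned}
\varphi([a,b]_c)&=[a,b]+c(x,y)+\gamma([x,y]),\\
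[\varphi a,\varphi b]_{c'}&=[a,b]+c'(x,y)+x.\gamma(y)-y.\gamma(x).
\end{aligned}
$$
For (3), expanding $[z+\tau u,z'+\tau v]$ gives the bracket of $\mathfrak z\oplus_fL$. Then apply (1) to $\mathfrak z\rtimes L$. ∎

## II. Pre-extensions and the classification

In this section $\mathfrak g$ and $\mathfrak n$ are topological Lie algebras, and $\mathfrak z=\mathfrak z(\mathfrak n)$ is the center of $\mathfrak n$. We do not assume that $\mathfrak z$ has a topological complement. The key step is Proposition II.4.

**Definition II.1.** An *admissible pair* $(S,\omega)$ consists of a linear map $S\colon\mathfrak g\to\operatorname{der}\mathfrak n$, with $(x,n)\mapsto S(x)n$ continuous, and of $\omega\in C^2(\mathfrak g,\mathfrak n)$, such that
$$[S(x),S(y)]-S([x,y])=\operatorname{ad}\omega(x,y).\tag{2.1}$$
We then call $S$ a *continuous outer action*, and
$$[S]=\{S+\operatorname{ad}\circ\gamma:\gamma\in C^1(\mathfrak g,\mathfrak n)\}$$
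a *continuous kernel*. Derivations preserve $\mathfrak z$ and inner derivations annihilate it. Hence $S$ makes $\mathfrak z$ a topological $\mathfrak g$-module, which depends only on $[S]$.

The admissible pairs with $d_S\omega=0$ are the *factor systems*. They form a set $Z^2(\mathfrak g,\mathfrak n)$, and we put $Z^2(\mathfrak g,\mathfrak n)_S=\{\omega:(S,\omega)\in Z^2(\mathfrak g,\mathfrak n)\}$.

**Definition II.2.** A *pre-extension* of $\mathfrak g$ by $\mathfrak n$ is a split exact sequence of algebras $0\to\mathfrak n\to E\xrightarrow{q}\mathfrak g\to0$ with
$$J_E(E,E,\mathfrak n)=0.\tag{2.2}$$
It is an *extension* if $E$ is a Lie algebra. An *equivalence* of pre-extensions is a homomorphism inducing the identity on $\mathfrak n$ and on $\mathfrak g$. The set of equivalence classes of extensions is $\operatorname{Ext}(\mathfrak g,\mathfrak n)$.

An equivalence carries a section to a section, and in the resulting product decompositions it is the identity. It is therefore a topological isomorphism.

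Put $\rho(a)=[a,\cdot\,]|_{\mathfrak n}$. Since
$$J_E(a,b,n)=\big([\rho(a),\rho(b)]-\rho([a,b])\big)n,$$
condition (2.2) says exactly that **$\rho$ preserves brackets**.

To a section $\sigma$ of $q$ we attach the pair
$$S(x)=\rho(\sigma x),\qquad\omega(x,y)=[\sigma x,\sigma y]-\sigma[x,y].$$
The section identifies $E$ with the algebra $E(S,\omega)$, which is $\mathfrak n\times\mathfrak g$ with the bracket
$$[(n,x),(n',y)]=\big([n,n']+S(x)n'-S(y)n+\omega(x,y),\,[x,y]\big).\tag{2.3}$$

**Lemma II.3.**

1. *The pairs attached to sections of pre-extensions are precisely the admissible pairs.*
2. *$J_E(\sigma x,\sigma y,\sigma w)=d_S\omega(x,y,w)$.*
3. *For $\gamma\in C^1(\mathfrak g,\mathfrak n)$, the section $\sigma+\gamma$ has the pair $\gamma.(S,\omega):=(S+\operatorname{ad}\circ\gamma,\omega')$, where*
$$\omega'(x,y)=\omega(x,y)+d_S\gamma(x,y)+[\gamma(x),\gamma(y)].$$

**Proof.** (1) For jointly continuous $S$ and $\omega\in C^2(\mathfrak g,\mathfrak n)$, formula (2.3) defines a split exact sequence of algebras, with $\rho(n,x)=\operatorname{ad}n+S(x)$. This map preserves the bracket of two elements of $\mathfrak n$, since $\mathfrak n$ is a Lie algebra. It preserves the bracket of $\sigma x$ with all elements of $\mathfrak n$ if and only if $S(x)$ is a derivation. It preserves the bracket of $\sigma x$ with $\sigma y$ if and only if (2.1) holds.

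(2) Take the cyclic sum of
$$[\sigma x,[\sigma y,\sigma w]]=S(x)\omega(y,w)+\omega(x,[y,w])+\sigma[x,[y,w]].$$

(3) Substitute $\sigma+\gamma$ in the definition of the pair. ∎

The sections of $q$ form an affine space under $C^1(\mathfrak g,\mathfrak n)$. So (1) and (3) show that $\gamma.(S,\omega)$ is an action on admissible pairs. They also show that each pre-extension has a well-defined kernel $[S]$, and that every member of $[S]$ comes from some section. We write $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}$ for the set of classes of extensions with kernel $[S]$.

**Proposition II.4.** *For every pre-extension $E$ there is a unique $\beta_E\in Z^3(\mathfrak g,\mathfrak z)$ with $J_E=q^*\beta_E$. It equals $d_S\omega$ for the pair of any section, and equivalent pre-extensions have the same $\beta_E$.*

**Proof.** By (2.2), $J_E=q^*\beta_E$ for a unique alternating map $\beta_E\colon\mathfrak g^3\to\mathfrak n$, which is plainly invariant under equivalence. By Lemma II.3(2) it equals $d_S\omega$, so it is continuous.

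It remains to see that $\beta_E$ is $\mathfrak z$-valued and closed. These are algebraic statements, so we may make all topologies discrete. The map
$$p=(\rho,q)\colon E\to\mathfrak{gl}(\mathfrak n)\times\mathfrak g$$
preserves brackets and has kernel $\mathfrak z$. Its image $L$ is thus a Lie algebra, which acts on $\mathfrak z$ through the surjection $r\colon L\to\mathfrak g$ with $q=r\circ p$. Choose a linear section of $p\colon E\to L$. Lemma I.2(3) gives $J_E=p^*df$ with $f\in C^2(L,\mathfrak z)$, that is,
$$r^*\beta_E=df.$$
Hence $\beta_E$ is $\mathfrak z$-valued, and $r^*d\beta_E=d^2f=0$. Since $r$ is surjective, $d\beta_E=0$. ∎

**Theorem II.5.**

1. *The map $(S,\omega)\mapsto[E(S,\omega)]$ induces a bijection*
$$Z^2(\mathfrak g,\mathfrak n)/C^1(\mathfrak g,\mathfrak n)\to\operatorname{Ext}(\mathfrak g,\mathfrak n),$$
*and $\operatorname{Ext}(\mathfrak g,\mathfrak n)$ is the disjoint union of the sets $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}$.*
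2. *For an admissible pair $(S,\omega)$, the class $\chi([S]):=[d_S\omega]\in H^3(\mathfrak g,\mathfrak z)$ depends only on $[S]$. It vanishes if and only if $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}\neq\emptyset$.*
3. *If $\chi([S])=0$, then $Z^2(\mathfrak g,\mathfrak n)_S$ is an affine space under $Z^2(\mathfrak g,\mathfrak z)$. The map $\omega\mapsto[E(S,\omega)]$ sends it onto $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}$, and its fibers are the cosets of $B^2(\mathfrak g,\mathfrak z)$. The rule $[c].[E]=[E_c]$ is a simply transitive action of $H^2(\mathfrak g,\mathfrak z)$ on $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}$.*

**Proof.** (1) Two pre-extensions are equivalent exactly when they have sections with the same pair. By Lemma II.3, their classes therefore correspond to the orbits of admissible pairs, and each class has one kernel. By Proposition II.4, $E(S,\omega)$ is a Lie algebra if and only if $d_S\omega=0$.

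(2) Fix $E=E(S,\omega)$. Any pre-extension with kernel $[S]$ has a section with a pair $(S,\omega')$. By (2.1), $(S,\omega')$ is admissible if and only if $c=\omega'-\omega\in C^2(\mathfrak g,\mathfrak z)$. So, up to equivalence, the pre-extensions with kernel $[S]$ are the twists $E(S,\omega+c)=E_c$ along $q$. Lemma I.2(1) gives
$$\beta_{E_c}=\beta_E+dc.\tag{2.4}$$
Thus they all define the same class in $H^3(\mathfrak g,\mathfrak z)$, and one of them is a Lie algebra if and only if this class is zero.

(3) Choose $\omega$ with $\beta_E=0$. By (2.4), the extensions among the $E_c$ are those with $c\in Z^2(\mathfrak g,\mathfrak z)$. This gives the affine structure and the surjectivity.

An equivalence $E_c\to E_{c'}$ has the form $\mathrm{id}+\gamma\circ q$ with $\gamma\in C^1(\mathfrak g,\mathfrak n)$. It preserves brackets with elements of $\mathfrak n$, which forces $\gamma$ to be $\mathfrak z$-valued. By Lemma I.2(2), such an equivalence exists if and only if $c-c'\in B^2(\mathfrak g,\mathfrak z)$.

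Finally, an equivalence $E\to E'$ is also an equivalence $E_c\to E'_c$, and $(E_c)_{c'}=E_{c+c'}$. So twisting is an action of $Z^2(\mathfrak g,\mathfrak z)$ on $\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}$. We have just seen that it is transitive, with stabilizer $B^2(\mathfrak g,\mathfrak z)$. ∎

## III. The class of a crossed module

In this section we attach a pre-extension to a crossed module. Its Jacobiator gives both of the usual formulas for the characteristic class.

**Definition III.1.** A *topological crossed module* is a homomorphism $\alpha\colon\mathfrak h\to L$ of topological Lie algebras, with a topological $L$-module structure on $\mathfrak h$ such that
$$\alpha(u.h)=[u,\alpha(h)],\qquad\alpha(h).h'=[h,h'].$$
Then $\mathfrak m=\operatorname{im}\alpha$ is an ideal of $L$, and $\mathfrak z=\ker\alpha$ is a central submodule of $\mathfrak h$ on which $\mathfrak m$ acts trivially. So $\mathfrak z$ is a module for $\mathfrak g=L/\mathfrak m$. We call $\alpha$ *split* if both sequences
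$$0\to\mathfrak z\to\mathfrak h\to\mathfrak m\to0,\qquad0\to\mathfrak m\to L\xrightarrow{r}\mathfrak g\to0$$
are split.

Let $\alpha$ be split. Choose a section $\tau\colon\mathfrak m\to\mathfrak h$ and a continuous linear projection $P\colon L\to\mathfrak m$. Identifying $\mathfrak h$ with $\mathfrak z\times\mathfrak m$ by $\tau$, we have
$$u.(z,m)=(u.z+\theta(u,m),[u,m]),\qquad\theta(u,m):=u.\tau(m)-\tau([u,m]).\tag{3.1}$$
Let $C^2(L,\mathfrak z)_\theta$ be the set of $2$-cochains that restrict to $\theta$ on $L\times\mathfrak m$, and $Z^2(L,\mathfrak z)_\theta$ the set of cocycles among them. Since $\theta(m,m)=[\tau m,\tau m]=0$, the set $C^2(L,\mathfrak z)_\theta$ contains
$$(u,v)\mapsto\theta(u,Pv)-\theta(v,Pu)-\theta(Pu,Pv).$$
The cochains vanishing on $L\times\mathfrak m$ are the pullbacks from $\mathfrak g$. So for any $f\in C^2(L,\mathfrak z)_\theta$,
$$c\mapsto f+r^*c\quad\text{is a bijection}\quad C^2(\mathfrak g,\mathfrak z)\to C^2(L,\mathfrak z)_\theta.\tag{3.2}$$

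Fix such an $f$, and put $E=\mathfrak z\oplus_fL$, with projection $p\colon E\to L$. Then $p^{-1}(\mathfrak m)=\mathfrak h$ as a space, $p|_{\mathfrak h}=\alpha$, and (3.1) reads
$$[a,h]=p(a).h\qquad(a\in E,\ h\in\mathfrak h).\tag{3.3}$$
Hence $E$ induces the given bracket on $\mathfrak h$. As $\mathfrak h$ is an $L$-module, $\rho$ preserves brackets, so $r\circ p\colon E\to\mathfrak g$ is a pre-extension by $\mathfrak h$. Proposition II.4 and Lemma I.2(3) give
$$df=r^*\beta_E,\tag{3.4}$$
and in particular $\beta_E\in Z^3(\mathfrak g,\mathfrak z)$. The *characteristic class* of $\alpha$ is $\chi_\alpha:=[\beta_E]\in H^3(\mathfrak g,\mathfrak z)$.

**Proposition III.2.** *The class $\chi_\alpha$ is independent of $\tau$ and $f$. If $\sigma$ is a section of $r$, $S(x)h=\sigma(x).h$, and $\omega\in C^2(\mathfrak g,\mathfrak h)$ satisfies*
$$\alpha(\omega(x,y))=[\sigma x,\sigma y]-\sigma[x,y],\tag{3.5}$$
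*then $\chi_\alpha=[d_S\omega]$.*

**Proof.** The section $x\mapsto(0,\sigma x)$ of $E$ has a pair $(S,\omega_0)$, and $\omega_0$ satisfies (3.5). Any other solution is $\omega=\omega_0+c$ with $c\in C^2(\mathfrak g,\mathfrak z)$, so $d_S\omega=\beta_E+dc$. This proves the formula, whose right side involves neither $\tau$ nor $f$. ∎

**Theorem III.3.** *For a split crossed module $\alpha\colon\mathfrak h\to L$ the following are equivalent.*

1. *$\chi_\alpha=0$.*
2. *$Z^2(L,\mathfrak z)_\theta\neq\emptyset$.*
3. *There are an extension $p\colon\widetilde L\to L$ by the $L$-module $\mathfrak z$ and an $L$-equivariant equivalence $\mathfrak h\to p^{-1}(\mathfrak m)$ of extensions of $\mathfrak m$ by $\mathfrak z$.*

In (3), $L$ acts on $p^{-1}(\mathfrak m)$ through the bracket of $\widetilde L$.

**Proof.** By (3.4) we have $d(f+r^*c)=r^*(\beta_E+dc)$. So (3.2) shows that (1) and (2) are equivalent.

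If $f\in Z^2(L,\mathfrak z)_\theta$, then $\widetilde L=\mathfrak z\oplus_fL$ is a Lie algebra, and (3.3) gives (3).

Assume (3), and identify $\mathfrak h$ with $p^{-1}(\mathfrak m)$. If $s$ is any section of $p$, then $\tau\circ P+s\circ(\mathrm{id}-P)$ is a section extending $\tau$. The cochain attached to it by Lemma I.2(3) is closed because $\widetilde L$ is a Lie algebra. It restricts to $\theta$ by (3.1). This proves (2). ∎

## IV. Reduction to abelian extensions

We return to the notation of Section II, and now assume that $\mathfrak n\to\mathfrak n_{\rm ad}:=\mathfrak n/\mathfrak z$ has a section $\tau$. Then the decomposition in the proof of Proposition II.4 can be chosen continuous, and the reduction theorem is a restatement of Theorem II.5.

Let $(S,\omega)$ be admissible and $E=E(S,\omega)$. Put
$$\mathfrak g^S:=E/\mathfrak z=\mathfrak n_{\rm ad}\times\mathfrak g,$$
with projections $p\colon E\to\mathfrak g^S$ and $r\colon\mathfrak g^S\to\mathfrak g$. Its bracket is (2.3) modulo $\mathfrak z$, which does not depend on $\omega$. Algebraically, $\mathfrak g^S$ is the Lie algebra $L$ from the proof of Proposition II.4, and it acts on $\mathfrak n$ by $p(a).n=[a,n]$. The bracket and the action are continuous because $p$ has the section $\widetilde\tau=\tau\times\mathrm{id}$.

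Since $p$ preserves brackets, $\alpha=p|_{\mathfrak n}\colon\mathfrak n\to\mathfrak g^S$ is a split crossed module, with kernel $\mathfrak z$ and cokernel $\mathfrak g$. Let $\theta$ be defined by (3.1).

**Theorem IV.1.** *Let $S$ be a continuous outer action of $\mathfrak g$ on $\mathfrak n$, and suppose that $\mathfrak z$ is split in $\mathfrak n$.*

1. *We have $\chi_\alpha=\chi([S])$, and*
$$\chi([S])=0\iff\operatorname{Ext}(\mathfrak g,\mathfrak n)_{[S]}\neq\emptyset\iff Z^2(\mathfrak g^S,\mathfrak z)_\theta\neq\emptyset.$$
2. *If these conditions hold, the extensions with kernel $[S]$ are, up to equivalence, precisely*
$$\mathfrak z\oplus_f\mathfrak g^S\to\mathfrak g,\quad(z,u)\mapsto r(u),\qquad f\in Z^2(\mathfrak g^S,\mathfrak z)_\theta.$$
*The group $Z^2(\mathfrak g,\mathfrak z)$ acts simply transitively on $Z^2(\mathfrak g^S,\mathfrak z)_\theta$ by $c.f=f+r^*c$. Two cocycles $f_1,f_2$ give equivalent extensions of $\mathfrak g$ by $\mathfrak n$ if and only if $f_2-f_1\in r^*B^2(\mathfrak g,\mathfrak z)$.*

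**Proof.** By Lemma I.2(3), $\widetilde\tau$ identifies $E$ with $\mathfrak z\oplus_{f_0}\mathfrak g^S$, and $f_0$ restricts to $\theta$ by (3.1). So $E$ is a pre-extension of the kind used to define $\chi_\alpha$, and
$$\chi_\alpha=[\beta_E]=\chi([S]).$$
The equivalences in (1) are now Theorems II.5(2) and III.3.

Under the same identification,
$$E(S,\omega+c)=E_c=\mathfrak z\oplus_{f_0+r^*c}\mathfrak g^S\qquad(c\in C^2(\mathfrak g,\mathfrak z)).$$
This is a Lie algebra exactly when $f_0+r^*c$ is closed. By (3.2), the map $\omega+c\mapsto f_0+r^*c$ is therefore a bijection
$$Z^2(\mathfrak g,\mathfrak n)_S\to Z^2(\mathfrak g^S,\mathfrak z)_\theta.$$
It commutes with the actions of $Z^2(\mathfrak g,\mathfrak z)$ and preserves the associated extension. It thus turns Theorem II.5(3) into (2). ∎
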